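\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bfm}{\boldsymbol{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\conv}{conv}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title[Extremal weights and branching laws]
{Extremal weights and branching laws for Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching law, Hermitian symmetric space, extremal weight,
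Picard group, Okounkov body}

\begin{document}

\begin{abstract}
Let $X=U/K$ be an irreducible compact Hermitian symmetric space and $\sL$
the ample generator of its Picard group. We give a short, classification-free
proof of the decomposition of $H^0(X,\sL^k)$ under $K$, which Schwarz and
Sepp\"anen obtained from Jordan theory and symplectic reduction. The proof
uses the Borel--Weil theorem, two elementary lemmas on roots, and the fact
that a nonzero section of $\sL$ vanishes on a prime divisor. The
Hua--Kostant--Schmid decomposition is not needed. The closed $K^\C$-orbits,
the moment polytope and the Okounkov body are then read off from the result.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/Q=U/K$ be a compact Hermitian symmetric space of rank $r$, where
$G$ is a simply connected complex simple Lie group, $Q$ is a maximal
parabolic subgroup, and $U$ is a compact real form of $G$. The
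complexification $L$ of $K$ is a Levi factor of $Q$, so decomposing a
$G$-module under $K$ is the same as decomposing it under $L$. Let $\sL$ be
the ample generator of $\Pic(X)\cong\Z$, let $\lambda$ be the lowest weight
of $H^0(X,\sL)$, and let $\gamma_1,\ldots,\gamma_r$ be Harish-Chandra's
strongly orthogonal roots. The main theorem of Schwarz and Sepp\"anen
\cite[Thm.~7.4]{SS13} says that $H^0(X,\sL^k)$ is multiplicity free under
$L$, with constituents given by the weights
\begin{equation}\label{E: weights}
k\lambda+m_1\gamma_1+\cdots+m_r\gamma_r,\qquad
k\geq m_1\geq\ldots\geq m_r\geq 0,\quad m_i\in\Z.
\end{equation}

We first recall the known approaches. In \cite{SS13} the moment map of the
$K$-action and its fibres are computed in a Jordan-theoretic model of $X$.
Theorems of Sjamaar then bound the multiplicities, and a separate study of
the closed $L$-orbits settles the case $k=1$. An older route starts from the
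Hua--Kostant--Schmid decomposition of the polynomials on the big cell of $X$
(\cite{Sch69}; see \cite{Jo80} for an algebraic proof). One must then decide
which constituents extend to sections of $\sL^k$. This can be read off from
the Faraut--Kor\'anyi expansion of the reproducing kernel \cite{FK90}; see
also the branching rule that Enright, Hunziker and Wallach derive from their
Pieri rule \cite{EHW04}. Multiplicity-freeness alone is a case of a theorem
of Kobayashi \cite[Thm.~E]{Ko08}. Finally, for spherical actions on flag
varieties, unique factorization shows that the semigroup of highest weights
is free, and its generators have been found case by case
(cf.~\cite{Li94,AP20}).

The proof given here is closest to the last approach, but it finds the
generators uniformly. It has three steps.
\begin{enumerate}
\item[(i)] The weights $\lambda_j=\lambda+\gamma_1+\cdots+\gamma_j$ are Weyl
conjugates of $\lambda$ and are antidominant for $L$. The corresponding
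weight vectors $f_0,\ldots,f_r\in H^0(X,\sL)$ are therefore lowest weight
vectors for $L$.
\item[(ii)] One application of the Jacobi identity shows that a Borel
subgroup of $L$ has an open orbit. As a result, every lowest weight vector
is a multiple of a Laurent monomial in the $f_j$.
\item[(iii)] Since $\sL$ generates $\Pic(X)$, the $f_j$ vanish on distinct
prime divisors. So the exponents are nonnegative, and these $r+1$ conditions
are exactly the inequalities in \eqref{E: weights}.
\end{enumerate}
Thus no Jordan determinant has to be constructed, no norm or moment map has
to be computed, and the restricted root system plays no role. The only
results quoted are textbook facts on roots and weights, the Borel--Weil
theorem, and the description of $\Pic(X)$ that is part of the setting.

The ingredients are not new, and our contribution is to combine them into a
short complete proof. Lemma~\ref{L: extremal} also follows from the structure
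theory of Harish-Chandra \cite{HC56} and Moore \cite{Mo64}; we prove it
directly. The open orbit in Lemma~\ref{L: open} is classical, and Panyushev
\cite[\S\S2--3]{Pa14} obtains it for all abelian ideals by a similar tangent
space computation. Factoring semi-invariants in the presence of an open orbit
is the method of Sato and Kimura \cite[\S4]{SK77}. The existence of the
constituents is shown, as in \cite{SS13}, by multiplying sections of $\sL$.

Section~2 contains the two lemmas on roots, and Section~3 applies them to
sections. The branching law is proved in Section~4. Section~5, which is not
needed for that proof, recovers the descriptions in \cite{SS13} of the closed
orbits, the moment polytope and the Okounkov body.

\section{Preliminaries from Lie theory}

Fix a maximal torus $T\subseteq G$ with Lie algebra $\fh$, roots $\Phi$,
positive roots $\Phi^+$, and simple roots $\beta_1,\ldots,\beta_\ell$. Let
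$(\,,)$ be a Weyl-invariant inner product on the real span of $\Phi$. For
$\alpha\in\Phi^+$ choose an $\mathfrak{sl}_2$-triple
$(E_\alpha,H_\alpha,F_\alpha)$ with $E_\alpha\in\g_\alpha$ and
$F_\alpha\in\g_{-\alpha}$.

Write $d(\alpha)$ for the coefficient of $\beta_1$ in $\alpha$, where
$\beta_1$ is the simple root that defines $Q$. That $X$ is Hermitian
symmetric means that $d(\alpha)\in\{-1,0,1\}$ for all $\alpha\in\Phi$. Put
\[
\Psi:=\{\alpha\in\Phi\mid d(\alpha)=1\},\qquad
\Phi_L^+:=\{\delta\in\Phi^+\mid d(\delta)=0\},
\]
\[
\fp^\pm:=\bigoplus_{\alpha\in\Psi}\g_{\pm\alpha},\qquad
\fn_L^\pm:=\bigoplus_{\delta\in\Phi_L^+}\g_{\pm\delta}.
\]
The subalgebras $\fp^\pm$ are abelian. The connected groups $L$ and $Q$ have
Lie algebras $\fl=\fn_L^-\oplus\fh\oplus\fn_L^+$ and $\fl\oplus\fp^+$. Let
$N_L^\pm:=\exp\fn_L^\pm$ and $B_L^\pm:=TN_L^\pm$. Let $-\lambda$ be the
fundamental weight of $\beta_1$, so that
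\begin{equation}\label{E: lambda}
2(\lambda,\alpha)=-d(\alpha)\,|\beta_1|^2,\qquad\alpha\in\Phi.
\end{equation}

For distinct $\alpha,\alpha'\in\Psi$ the sum $\alpha+\alpha'$ is not a root.
The $\alpha'$-string through $\alpha$ therefore shows that
\begin{equation}\label{E: acute}
(\alpha,\alpha')\geq0,\quad\text{with equality if and only if }
\alpha-\alpha'\notin\Phi.
\end{equation}
In particular, orthogonality and strong orthogonality agree on $\Psi$.

Order the root lattice lexicographically with respect to
$\beta_1,\ldots,\beta_\ell$. Harish-Chandra's roots
$\gamma_1=\beta_1,\gamma_2,\ldots,\gamma_r$ are defined by
\begin{equation}\label{E: min}
\gamma_i:=\min\{\alpha\in\Psi\mid\alpha\perp\gamma_1,\ldots,\gamma_{i-1}\},
\end{equation}
the recursion ending when no root of $\Psi$ is orthogonal to all of them.
Write $H_i:=H_{\gamma_i}$, let $\sigma_i$ be the reflection in $\gamma_i$,
and put
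\[
\lambda_j:=\lambda+\gamma_1+\cdots+\gamma_j,\qquad j=0,\ldots,r.
\]

\begin{lemma}\label{L: extremal}
We have $\lambda_j=\sigma_1\cdots\sigma_j\lambda$, and
$(\lambda_j,\delta)\leq0$ for all $\delta\in\Phi_L^+$.
\end{lemma}

\begin{proof}
We first check that every $\gamma_i$ is long, i.e., of maximal length.
Suppose that $\gamma_i$ is not. The long roots span $\fh^*$, so one of them,
say $\alpha$, has $c:=\alpha(H_i)>0$. Then $c\geq2$, because
$|\alpha|>|\gamma_i|$. The root $\alpha':=-\sigma_i\alpha$ satisfies
$\alpha+\alpha'=c\gamma_i$, and applying $d$ gives $c=2$ and
$\alpha,\alpha'\in\Psi$. The sum $\alpha+\alpha'$ is orthogonal to
$\gamma_1,\ldots,\gamma_{i-1}$, hence so are both summands, by
\eqref{E: acute}. Now \eqref{E: min} gives $\alpha>\gamma_i$ and
$\alpha'\geq\gamma_i$, which contradicts $\alpha+\alpha'=2\gamma_i$.

Thus $|\gamma_i|=|\gamma_1|=|\beta_1|$, and \eqref{E: lambda} gives
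$\sigma_i\lambda=\lambda+\gamma_i$. As the $\gamma_i$ are orthogonal, the
first assertion follows.

Let $\delta\in\Phi_L^+$ and $c_i:=\delta(H_i)\in\Z$. Then
$2(\lambda_j,\delta)=|\beta_1|^2(c_1+\cdots+c_j)$. We may assume that there
is a first index $p\leq j$ with $c_p\neq0$. If $c_p>0$, then
$\gamma_p-\delta$ is a root in $\Psi$ which is smaller than $\gamma_p$ and
orthogonal to $\gamma_1,\ldots,\gamma_{p-1}$, contrary to \eqref{E: min}. So
$c_p\leq-1$. On the other hand, applying $d$ to the root
\[
\sigma_{p+1}\cdots\sigma_j\delta=\delta-c_{p+1}\gamma_{p+1}-\cdots-c_j\gamma_j
\]
gives $c_{p+1}+\cdots+c_j\leq1$. Hence $c_1+\cdots+c_j\leq0$.
\end{proof}

\begin{lemma}\label{L: open}
The $\Ad(B_L^-)$-orbit of $z^\circ:=F_{\gamma_1}+\cdots+F_{\gamma_r}$ is open
in $\fp^-$.
\end{lemma}

\begin{proof}
We show that its tangent space $[\fh\oplus\fn_L^-,z^\circ]$ contains
$F_\alpha$ for each $\alpha\in\Psi$. For $\alpha=\gamma_i$ we have
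$[H_i,z^\circ]=-2F_{\gamma_i}$. For any other $\alpha$, take the first $i$
with $\alpha(H_i)\neq0$. Then $\alpha>\gamma_i$ by \eqref{E: min}, so
$[E_{\gamma_i},F_\alpha]\in\fn_L^-$. We have $[F_\alpha,z^\circ]=0$ because
$\fp^-$ is abelian, and $[E_{\gamma_i},z^\circ]=H_i$ by strong orthogonality.
The Jacobi identity now gives
\[
[[E_{\gamma_i},F_\alpha],z^\circ]=[H_i,F_\alpha]=-\alpha(H_i)F_\alpha.
\qedhere
\]
\end{proof}

\section{Line bundles and lowest weight vectors}

Let $\chi_\lambda$ be the character of $Q$ with weight $\lambda$. The
sections of $\sL^k$ are the holomorphic functions $s\colon G\to\C$ with
$s(gq)=\chi_\lambda(q)^{-k}s(g)$ for $q\in Q$, and $G$ acts on them by left
translation. By the Borel--Weil theorem, $H^0(X,\sL)$ is the irreducible
$G$-module with lowest weight $\lambda$. In particular, every Weyl conjugate
of $\lambda$ is a weight of multiplicity one, and no weight is longer than
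$\lambda$.

From now on, a \emph{lowest weight vector} is a nonzero eigenvector of
$B_L^-$. Since $X$ is connected, a product of lowest weight vectors is again
one, and the weights add.

\begin{prop}\label{P: generators}
For $j=0,\ldots,r$ there is a lowest weight vector $f_j\in H^0(X,\sL)$ of
weight $\lambda_j$. The zero divisors of $f_0,\ldots,f_r$ are pairwise
distinct prime divisors.
\end{prop}

\begin{proof}
By Lemma~\ref{L: extremal} there is a vector $f_j\neq0$ of weight
$\lambda_j$, and for $\delta\in\Phi_L^+$ we have
\[
|\lambda_j-\delta|^2=|\lambda|^2-2(\lambda_j,\delta)+|\delta|^2>|\lambda|^2.
\]
So $\lambda_j-\delta$ is not a weight, and $\fn_L^-$ annihilates $f_j$.

The line bundle of any prime divisor on $X$ is $\sL^n$ for some $n\in\Z$, and
$n\geq1$ because $\sL$ is ample. Summed with multiplicities over the
components of the zero divisor of $f_j$, these integers give $1$. So this
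divisor is prime. Two sections of $\sL$ with the same divisor are
proportional, whereas the $f_j$ have distinct weights.
\end{proof}

For $s\in H^0(X,\sL^k)$, define an entire function on $\fp^-$ by
$\tilde s(z):=s(\exp z)$. It determines $s$, since $\exp(\fp^-)Q$ is open in
$G$. For $l\in L$, the identity $l^{-1}\exp z=\exp(\Ad(l^{-1})z)\,l^{-1}$
gives
\begin{equation}\label{E: action}
\widetilde{l.s}\,(z)=\chi_\lambda(l)^k\,\tilde s(\Ad(l^{-1})z).
\end{equation}
Write $z=\sum_{\alpha\in\Psi}z_\alpha F_\alpha$. Suppose that $s$ has weight
$\xi$ and that the monomial $\prod_\alpha z_\alpha^{n_\alpha}$ occurs in the
Taylor series of $\tilde s$. Taking $l\in T$ in \eqref{E: action}, we find
\begin{equation}\label{E: monomial}
\xi=k\lambda+\sum_{\alpha\in\Psi}n_\alpha\alpha.
\end{equation}

\begin{prop}\label{P: unique}
A lowest weight vector $s\in H^0(X,\sL^k)$ is determined up to a scalar by
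its weight. This weight has the form $k\lambda+\sum_{i=1}^rm_i\gamma_i$ with
integers $m_i$.
\end{prop}

\begin{proof}
If $\tilde s(z^\circ)=0$, then by \eqref{E: action} the function $\tilde s$
vanishes on the open orbit of Lemma~\ref{L: open}, and so $s=0$. Evaluation
at $z^\circ$ is therefore injective on each eigenspace of $B_L^-$, which
proves the first assertion. Moreover, since $\tilde s(z^\circ)\neq0$, some
monomial of $\tilde s$ involves only the variables
$z_{\gamma_1},\ldots,z_{\gamma_r}$. Now apply \eqref{E: monomial}.
\end{proof}

\section{Branching laws}

\begin{thm}\label{T: main}
For every $k\in\N$, the decomposition of $H^0(X,\sL^k)$ under $L$, and hence
under $K$, is
\[
H^0(X,\sL^k)=\bigoplus_{k\geq m_1\geq\ldots\geq m_r\geq0}W_{(k\lambda,\bfm)}.
\]
Here $\bfm\in\Z^r$, and $W_{(k\lambda,\bfm)}$ is irreducible with lowest
weight $k\lambda+\sum_{i=1}^rm_i\gamma_i$, i.e., with this highest weight for
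the positive system $-\Phi_L^+$. It is generated by the lowest weight vector
\begin{equation}\label{E: product}
f_0^{k-m_1}f_1^{m_1-m_2}\cdots f_{r-1}^{m_{r-1}-m_r}f_r^{m_r}.
\end{equation}
\end{thm}

\begin{proof}
For any $\bfm\in\Z^r$, put $m_0:=k$, $m_{r+1}:=0$ and $a_j:=m_j-m_{j+1}$. Then
\[
\sum_{j=0}^ra_j=k,\qquad
\sum_{j=0}^ra_j\lambda_j=k\lambda+\sum_{i=1}^rm_i\gamma_i.
\]
The inequalities in the theorem say that all $a_j\geq0$. When they hold,
\eqref{E: product} is a lowest weight vector in $H^0(X,\sL^k)$ of the stated
weight, and distinct $\bfm$ give distinct weights.

Conversely, let $s\in H^0(X,\sL^k)$ be a lowest weight vector. By
Proposition~\ref{P: unique}, its weight is $k\lambda+\sum_im_i\gamma_i$ for
some $\bfm\in\Z^r$. With $a_j$ as above, the sections
\[
s\prod_{a_j<0}f_j^{-a_j}\qquad\text{and}\qquad\prod_{a_j>0}f_j^{a_j}
\]
belong to the same power of $\sL$ and are lowest weight vectors of the same
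weight. They are therefore proportional, again by
Proposition~\ref{P: unique}. If some $a_j$ were negative, the first would
vanish on the zero divisor of $f_j$, and by Proposition~\ref{P: generators}
the second would not. So all $a_j\geq0$, and $s$ is a multiple of
\eqref{E: product}.

We have found all lowest weight vectors, and the theorem follows by complete
reducibility.
\end{proof}

\begin{rem}
In \cite{SS13} the weights \eqref{E: weights} are called highest weights.
With $\gamma_1=\beta_1$, as there and here, this has to be read with respect
to $-\Phi_L^+$, since $(\lambda+\gamma_1,\beta)<0$ for every simple root
$\beta$ adjacent to $\beta_1$. The highest weight of $W_{(k\lambda,\bfm)}$
with respect to $\Phi_L^+$ is $k\lambda+\sum_im_i\,w_L\gamma_i$, where $w_L$
is the longest element of the Weyl group of $L$.
\end{rem}

\section{Closed orbits, the moment polytope, and the Okounkov body}

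\subsection{Closed $L$-orbits}
For $k=1$, Theorem~\ref{T: main} reads
$V:=H^0(X,\sL)=W_0\oplus\cdots\oplus W_r$, where $W_j$ has lowest weight
$\lambda_j$. Embed $X$ in $\mathbb P(V^*)$ as the $G$-orbit of the highest
weight line.

\begin{cor}[{cf.~\cite[Thm.~5.3]{SS13}}]
The group $L$ has exactly $r+1$ closed orbits $X_0,\ldots,X_r$ in $X$, and
restriction is an isomorphism $V\to\bigoplus_jH^0(X_j,\sL|_{X_j})$.
\end{cor}

\begin{proof}
An $L$-orbit in $\mathbb P(V^*)$ is closed if and only if it contains a
$B_L^+$-fixed point. These fixed points are the highest weight lines $x_j$ of
the $W_j^*$. They lie in $X$, since their weights $-\lambda_j$ are Weyl
conjugates of $-\lambda$. Put $X_j:=L.x_j\subseteq\mathbb P(W_j^*)$.
Restriction to $X_j$ is zero on $W_i$ for $i\neq j$ and nonzero on $W_j$.
Its target is irreducible by the Borel--Weil theorem for $L$.
\end{proof}

\subsection{The moment polytope}
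Identify $X$ with the coadjoint $U$-orbit of $\sqrt{-1}\,\lambda$, and let
$\mu_\fk\colon X\to\fk^*$ be the moment map given by restriction to the Lie
algebra $\fk$ of $K$. A theorem of Mumford and Brion
(\cite[Appendix]{Ne84}, \cite{Br87}) describes the intersection $\Pi$ of
$\mu_\fk(X)$ with the closed Weyl chamber of $-\Phi_L^+$. It is the closure
of the set of points $\sqrt{-1}\,\xi/k$, where $k\geq1$ and $\xi$ is the
weight of a lowest weight vector in $H^0(X,\sL^k)$. So Theorem~\ref{T: main}
gives the following.

\begin{cor}[{cf.~\cite[Thm.~6.6]{SS13}}]
The moment polytope is the simplex
$\Pi=\sqrt{-1}\,\conv\{\lambda_0,\ldots,\lambda_r\}$.
\end{cor}

\subsection{The Okounkov body}
Enumerate $\Psi$ in any way. For a section $s\neq0$, let $v(s)\in\N_0^\Psi$
be the least exponent occurring in $\tilde s$ in the inverse lexicographic
order, so that $v(st)=v(s)+v(t)$. Following \cite{Ok96} and \cite{SS13},
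consider the semigroup
\[
S:=\{(k,v(s))\mid k\geq1,\ 0\neq s\in H^0(X,\sL^k)^{N_L^+}\}.
\]
The Okounkov body $\Delta$ is the slice at $k=1$ of the closed convex cone
generated by $S$. Let $g_j$ be the translate of $f_j$ by a fixed
representative of $w_L$ in $L$. Define a linear map on $\R\times\R^\Psi$ by
\[
\Lambda(k,n):=\Big(k,\ \sqrt{-1}\,\big(k\lambda+
\textstyle\sum_\alpha n_\alpha\alpha\big)\Big).
\]

\begin{cor}[{cf.~\cite[Prop.~8.1, Thm.~8.5]{SS13}}]
The semigroup $S$ is freely generated by the points $(1,v(g_j))$,
$j=0,\ldots,r$. The map $\Lambda$ sends $\Delta$ bijectively onto
$\{1\}\times w_L\Pi$, where $w_L\Pi$ is the moment polytope in the chamber of
$\Phi_L^+$.
\end{cor}

\begin{proof}
By Theorem~\ref{T: main}, the monomials of degree $k$ in the $g_j$ form a
basis of $H^0(X,\sL^k)^{N_L^+}$ and have distinct weights. By
\eqref{E: monomial}, $v$ takes distinct values on them. The value of $v$ on a
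nonzero linear combination is thus its value on one of these monomials, so
the points $(1,v(g_j))$ generate $S$. By \eqref{E: monomial} again, $\Lambda$
maps these points to the vectors $(1,\sqrt{-1}\,w_L\lambda_j)$. These vectors
are linearly independent, and both assertions follow.
\end{proof}

\begin{thebibliography}{EHW04}

\bibitem[AP20]{AP20}
R.~Avdeev and A.~Petukhov, \emph{Branching rules related to spherical actions
on flag varieties}, Algebr. Represent. Theory \textbf{23} (2020), 541--581.

\bibitem[Br87]{Br87}
M.~Brion, \emph{Sur l'image de l'application moment}, S\'eminaire d'alg\`ebre
P.~Dubreil et M.-P.~Malliavin, Lecture Notes in Math. 1296, Springer, 1987,
177--192.

\bibitem[EHW04]{EHW04}
T.~J.~Enright, M.~Hunziker and N.~R.~Wallach, \emph{A Pieri rule for
Hermitian symmetric pairs I}, Pacific J. Math. \textbf{214} (2004), 23--30.

\bibitem[FK90]{FK90}
J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on
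bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem[HC56]{HC56}
Harish-Chandra, \emph{Representations of semisimple Lie groups VI},
Amer. J. Math. \textbf{78} (1956), 564--628.

\bibitem[Jo80]{Jo80}
K.~D.~Johnson, \emph{On a ring of invariant polynomials on a Hermitian
symmetric space}, J. Algebra \textbf{67} (1980), 72--81.

\bibitem[Ko08]{Ko08}
T.~Kobayashi, \emph{Multiplicity-free theorems of the restrictions of unitary
highest weight modules with respect to reductive symmetric pairs},
Progr. Math. 255, Birkh\"auser, 2008, 45--109; arXiv:math/0607002.

\bibitem[Li94]{Li94}
P.~Littelmann, \emph{On spherical double cones}, J. Algebra \textbf{166}
(1994), 142--157.

\bibitem[Mo64]{Mo64}
C.~C.~Moore, \emph{Compactifications of symmetric spaces II: The Cartan
domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem[Ne84]{Ne84}
L.~Ness, \emph{A stratification of the null cone via the moment map}, with an
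appendix by D.~Mumford, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem[Ok96]{Ok96}
A.~Okounkov, \emph{Brunn--Minkowski inequality for multiplicities},
Invent. Math. \textbf{125} (1996), 405--411.

\bibitem[Pa14]{Pa14}
D.~I.~Panyushev, \emph{On the orbits of a Borel subgroup in abelian ideals},
arXiv:1407.6857.

\bibitem[SK77]{SK77}
M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous
vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65}
(1977), 1--155.

\bibitem[Sch69]{Sch69}
W.~Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch
symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

\bibitem[SS13]{SS13}
B.~Schwarz and H.~Sepp\"anen, \emph{Symplectic branching laws and Hermitian
symmetric spaces}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6595--6623.
Numbering and conventions refer to the arXiv version of October 2011.

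\end{thebibliography}

\end{document}
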